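# Sharp Last-iterate Rates in Time-varying Zero-sum Games: How Fast Extra Gradient Succeeds and When Optimism Fails

Claude

*Autonomous unpublished manuscript*

## Abstract

Feng et al. (2023) showed that extra-gradient (EG) converges in periodic bilinear zero-sum games, while optimistic gradient descent ascent (OGDA) and negative momentum (NM) can diverge. They also showed that all three converge when the payoff matrix is a summable perturbation of a fixed one. We prove sharp forms of these results.

In games of period $T\ge2$, we determine the worst-case exponential rate of EG and show that its optimal dimension-free rate is $\Theta(\min\{1,T/t^{1/4}\})$. We also show that every consistent linear method with one gradient call per round diverges in some periodic game.

In convergent perturbed games with a nonzero, non-invertible limit, we find the exact convergence condition. OGDA and NM converge under all perturbations bounded by $b_t\downarrow0$ if and only if $b_t\exp(\kappa\sum_{\tau\le t}b_\tau^2)\to0$, where $\kappa>0$ depends only on the limit game and the method. The critical decay is therefore $1/\sqrt t$ rather than $1/t$. We also obtain matching upper and lower bounds on the rate.

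## 1 Introduction

Consider two players who repeatedly play

$$\min_{x\in\mathbb R^n}\max_{y\in\mathbb R^m}x^\top A_ty,$$

where the payoff matrix may change between rounds.

**Last-iterate convergence.** If $A_t$ is constant, EG [15], OGDA [16, 6] and NM [12] all converge to an equilibrium for suitable parameters. Feng, Fu, Hu, Li, Panageas, Peng and Wang [10] discovered that time variation separates these methods.

In periodic games they proved that EG converges exponentially, with no quantitative bound on the exponent, and that OGDA and NM diverge in an example. For $A_t=A+B_t$, they proved convergence of all three methods under the bounded accumulated perturbations (BAP) assumption $\sum_t\|B_t\|<\infty$. They asked whether BAP is necessary for OGDA and NM, and whether their rate can be tightened. We study the following question:

> *Exactly how much time variation does each method tolerate, and how fast does it then converge?*

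**Our contributions.**

- For **periodic games**, we give an explicit exponential rate and a dimension-free rate for EG (Theorem 3.1). Both are optimal for every period $T\ge2$ (Theorem 3.2). We also extend the divergence result from OGDA and NM to all consistent single-call linear methods (Theorem 3.3).
- For **convergent perturbed games**, we replace BAP by square summability and give the optimal rate (Theorem 3.4). We then give a necessary and sufficient condition for convergence under a monotone bound on the perturbations (Theorem 3.5). It covers the full stable range of step sizes and decides the critical case. This answers both questions above.

**Related work on time-varying games.** Feng et al. [11] carried the separation over to periodic games on simplices. Chen and Yu [5] proved last-iterate rates for EG and optimistic gradient in perturbed monotone games, including constrained ones, when the perturbations decay fast enough. Anagnostides et al. [1] bounded the cumulative squared equilibrium gap of optimistic gradient on compact sets. Their bound uses the second-order variation of the matrices and the variation of approximate equilibria. Tracking under strong monotonicity or contractivity is studied in [8, 14]. To our knowledge, neither the $t^{-1/4}$ rate nor the exact threshold has appeared before.

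**Technical comparison.** The analysis in [10] uses Floquet theory and Gronwall's inequality, which charges $\|B_t\|$ in each round. We use an energy in which the first-order effect of $B_t$ cancels exactly. For OGDA this energy is the squared norm of Popov's auxiliary iterate [16]. The second-order effect is then an optimal control problem, whose value is $\kappa$.

Our dimension-free upper bound follows a pattern used for cyclic projections by Evron et al. [9]. The matching lower bound uses a slowly moving wave packet and an $\ell^2$ comparison in the spirit of Kato's smoothness method [17]. Summable and square-summable perturbations of general difference systems are a classical subject [3].

**Organization.** Section 2 gives definitions and Section 3 states the results. Section 4 works out examples, and Section 5 lists what remains open. The proofs are in the appendices.

## 2 Preliminaries

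### 2.1 Definitions

Vector norms are Euclidean and matrix norms are spectral. Write $z=(x,y)$, $J_tz=(A_ty,-A_t^\top x)$ and $Jz=(Ay,-A^\top x)$. These operators are skew-symmetric, and their kernels are the equilibrium sets.

**Time-varying games.** A game is *periodic* if $A_{t+T}=A_t$ for all $t$. It is *convergent perturbed* if $A_t=A+B_t$ with $B_t\to0$. As in [10], the errors in the two models are

$$\Delta_{i,t}=\|A_i^\top x_t\|+\|A_iy_t\|,\qquad \Delta_t=\|A^\top x_t\|+\|Ay_t\|.$$

**Learning dynamics.** With step size $\eta>0$, the three methods are

$$z_{t+1}=(I-\eta J_t+\eta^2J_t^2)z_t,\tag{EG}$$

$$z_{t+1}=z_t-2\eta J_tz_t+\eta J_{t-1}z_{t-1},\tag{OGDA}$$

$$\begin{aligned}x_{t+1}&=x_t-\eta A_ty_t+\beta_1(x_t-x_{t-1}),\\ y_{t+1}&=y_t+\eta A_{t+1}^\top x_{t+1}+\beta_2(y_t-y_{t-1}).\end{aligned}\tag{NM}$$

**Admissible parameters.** Let $\sigma=\|A\|$. We call the parameters *admissible* in the following cases.

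- For EG, $\eta\sigma<1$.
- For OGDA, $\eta\sigma<1/\sqrt3$.
- For NM, $\beta_1,\beta_2\in(-1,0]$, and for each positive singular value $\sigma'$ of $A$ all roots of the following polynomial lie in the open unit disc:
$$\chi_{\sigma'}(\omega)=(\omega-1)^2(\omega-\beta_1)(\omega-\beta_2)+\eta^2\sigma'^2\omega^3 .$$

These are the conditions for convergence in the static game $A$ (see Appendix A, and [7] for OGDA). For the choice $(\beta_1,\beta_2)=(-\frac12,0)$ of [10], the last condition reads $\eta\sigma<\sqrt2$.

### 2.2 Difference systems

We use one general result on products of matrices.

**Proposition 2.1 (Berger–Wang [4]).** *Let $\mathcal P_k$ be the set of products of $k$ factors from a finite set of square matrices, and let $\rho$ denote spectral radius. Then*

$$\lim_{k\to\infty}\max_{P\in\mathcal P_k}\|P\|^{1/k}=\limsup_{k\to\infty}\max_{P\in\mathcal P_k}\rho(P)^{1/k}.$$

## 3 Main results

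### 3.1 Learning dynamics as linear difference systems

We choose states so that each transition involves only one payoff matrix. Put $g_t=\eta J_tz_t$, $d_t=x_{t+1}-x_t$ and $e_t=y_t-y_{t-1}$. For $t\ge1$, define

$$X_t=z_t\ \ \text{(EG)},\qquad X_t=(z_t,\ g_{t-1})\ \ \text{(OGDA)},\qquad X_t=\big((x_t,y_{t-1}),\ (d_{t-1},e_{t-1})\big)\ \ \text{(NM)}.$$

We call the second component the *memory*. In these variables NM reads

$$e_t=\beta_2e_{t-1}+\eta A_t^\top x_t,\qquad d_t=\beta_1d_{t-1}-\eta A_ty_t .$$

In each case $X_{t+1}=\mathcal A(A_t)X_t$, where $\mathcal A(\cdot)$ is a matrix with polynomial entries.

### 3.2 Periodic games

Suppose the $A_i$ are not all zero, $\|A_i\|\le\sigma$, and $s=\eta\sigma<1$. Let $Z^*=\bigcap_i\ker J_i$ be the set of common equilibria, and let

$$\mu=\min\Big\{\max_i\|J_iz\|:\ z\perp Z^*,\ \|z\|=1\Big\}>0 .$$

**Theorem 3.1.** *In every game of period $T$, EG satisfies the following for $t\ge1$.*

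*(a)* $\displaystyle \operatorname{dist}(z_t,Z^*)^2\le\Big(1-\frac{(1-s^2)\eta^2\mu^2}{9T}\Big)^{\lfloor t/T\rfloor}\operatorname{dist}(z_0,Z^*)^2.$

*(b)* $\displaystyle \max_i\Delta_{i,t}\le\frac{8\sigma}{s(1-s^2)^{3/4}}\,\min\Big\{1,\frac{T}{t^{1/4}}\Big\}\operatorname{dist}(z_0,Z^*).$

Theorem 3.1 of [10] gives the rate $O(\lambda_*^{t/T}\operatorname{Poly}(t))$, where $\lambda_*$ is an eigenvalue modulus of the period map and is only shown to be below $1$. Part (a) quantifies this rate. Part (b) is independent of the dimension and of the conditioning. Neither bound can be improved.

**Theorem 3.2.** *Fix $\sigma$ and $\eta$ with $s=\eta\sigma\in(0,1)$. There are $c_s,C_s>0$, depending only on $s$, such that the following holds for every $T\ge2$. All games below have period $T$ and satisfy $\|A_i\|\le\sigma$.*

*(a) For each $\epsilon\in(0,1]$ there is a game with $\sigma\epsilon/2\le\mu\le\sigma\epsilon$, and a point $z_0\notin Z^*$, such that EG satisfies for all $t$*

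$$\operatorname{dist}(z_t,Z^*)\ge\exp(-C_st\epsilon^2/T^2)\operatorname{dist}(z_0,Z^*).$$

*(b) For each $t\ge1$ there are a game, a unit vector $z_0$ and a round $\tau\ge t$ such that EG satisfies*

$$\max_i\Delta_{i,\tau}\ge c_s\,\sigma\min\{1,T/t^{1/4}\}.$$

So, for fixed $s$, halving the distance to $Z^*$ takes $\Theta(T^2\sigma^2/\mu^2)$ rounds in the worst case. In static games the dimension-free rate of EG is $\Theta(t^{-1/2})$ [13]. A period of two already halves this exponent.

We next show that the failure of OGDA and NM is shared by a whole class of methods. A *single-call linear method*, a two-player version of the stationary methods of [2], is a recursion with fixed real coefficients

$$x_t=\sum_{j=1}^p\alpha_jx_{t-j}-\sum_{j=1}^p\gamma_jA_{t-j}y_{t-j},\qquad y_t=\sum_{j=1}^p\alpha'_jy_{t-j}+\sum_{j=0}^p\gamma'_jA_{t-j}^\top x_{t-j}.$$

The term $\gamma_0'$ allows alternating play. The method is *consistent* if $\sum\alpha_j=\sum\alpha_j'=1$, $\sum\gamma_j\neq0$ and $\sum\gamma'_j\ne0$. Equivalently, its fixed points in static games are exactly the equilibria. OGDA and NM are examples.

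**Theorem 3.3.** *For every consistent single-call linear method and every $A\ne0$, there are a periodic game with $A_t\in\{A,-A\}$, an initial condition, and $\lambda>1$ such that $\max_{\tau\le t}\Delta_{1,\tau}=\Omega(\lambda^t)$.*

Unlike [10, Theorem 3.2], which has period two, this theorem does not bound the period.

### 3.3 Convergent perturbed games

Let $A\ne0$, and fix admissible parameters. If $A$ is square and invertible, then $B_t\to0$ already gives exponential convergence [10, Appendix D]. We call $A$ *non-invertible* otherwise, that is, if $\ker J\neq\{0\}$. An *envelope* is a positive nonincreasing sequence $b_t\to0$.

**Theorem 3.4.** *There is $\lambda\in(0,1)$ such that every trajectory in every convergent perturbed game with limit $A$ satisfies, for some constant $C$,*

$$\Delta_t\le C\,\Gamma_t\Big(\lambda^t+\sum_{\tau=1}^t\lambda^{t-\tau}\|B_\tau\|\Big),\qquad \Gamma_t=\begin{cases}1&\text{for EG},\\ \exp\big(C\sum_{\tau\le t}\|B_\tau\|^2\big)&\text{for OGDA and NM}.\end{cases}$$

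*In particular, OGDA and NM converge whenever $\sum_t\|B_t\|^2<\infty$.*

*If $A$ is non-invertible, then for each method and each envelope, some trajectory with $\|B_t\|\le b_t$ has $\limsup_t(\Delta_{t-1}+\Delta_t)/b_t>0$.*

Under BAP this gives $O(\lambda^{t/2}+\sup_{\tau\ge t/2}\|B_\tau\|)$, whereas [10, Theorem 3.3] has the sum $\sum_{\tau\ge t/2}\|B_\tau\|$ in place of the supremum. For EG it also adds a rate to [10, Theorem 3.4].

The next theorem gives the exact condition. For an envelope, put

$$S_t=\sum_{\tau=1}^tb_\tau^2,\qquad E_t=1+\sum_{\tau=1}^tb_\tau^{5/2}.$$

**Theorem 3.5.** *Let $A\neq0$ be non-invertible, and consider OGDA or NM with admissible parameters. There is $\kappa>0$, depending only on $A$ and the method, such that for every envelope the following are equivalent:*

1. *$\Delta_t\to0$ for all initial conditions and all perturbations with $\|B_t\|\le b_t$;*
2. *$b_te^{\kappa S_t}\to0$.*

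*More precisely, the following bounds hold.*

*(a) Every trajectory with $\|B_t\|\le b_t$ satisfies, for some $C$,*

$$\Delta_t\le\sum_{\tau=1}^t\lambda^{t-\tau}\,b_\tau\, e^{\kappa S_\tau+CE_\tau}.$$

*(b) Some trajectory with $\|B_t\|\le b_t$ satisfies, for some $C$,*

$$\Delta_{\tau_k-1}+\Delta_{\tau_k}\ge b_{\tau_k}e^{\kappa S_{\tau_k}-CE_{\tau_k}}$$

*along rounds $\tau_k\uparrow\infty$ with $S_{\tau_{k+1}}-S_{\tau_k}\le1$.*

The constant $\kappa$ is defined in (E.2). For OGDA it equals $\frac32\eta^2$ to leading order.

**Proposition 3.6.** *For OGDA, with $s=\eta\|A\|$,*

$$\frac{3\eta^2}{1+\frac94s^2}\le2\kappa\le\frac{3\eta^2}{(1-\sqrt3\,s)^2}.$$

**Corollary 3.7.** *In the setting of Theorem 3.5, the method converges under all perturbations with $\|B_t\|\le c/\sqrt t$ if and only if $c<c^*:=(2\kappa)^{-1/2}$. For OGDA we have $|c^*-1/(\sqrt3\eta)|\le\|A\|$, and $\Delta_t\to0$ whenever*

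$$\eta\Big(\|A\|+\limsup_{t\to\infty}\sqrt t\,\|B_t\|\Big)<\frac1{\sqrt3}.$$

## 4 Examples

Let $A\neq 0$ be non-invertible and $\|B_t\|\le ct^{-p}$. Theorems 3.4 and 3.5 give the following worst-case orders of $\Delta_t$. Each entry in the last two columns is an upper bound that a single game attains along a subsequence.

| Decay | Bound in [10] | EG | OGDA and NM |
|---|---|---|---|
| $p>1$ | $O(t^{1-p})$ | $t^{-p}$ | $t^{-p}$ |
| $\frac12<p\le1$ | $o(1)$, EG only | $t^{-p}$ | $t^{-p}$ |
| $p=\frac12$ | $o(1)$, EG only | $t^{-1/2}$ | $t^{\kappa c^2-1/2}$ |
| $0<p<\frac12$ | $o(1)$, EG only | $t^{-p}$ | $\exp\big((1+o(1))\frac{\kappa c^2}{1-2p}t^{1-2p}\big)$ |

The last experiment in [10] takes $A=\operatorname{diag}(1,0)$ and $\eta=0.015$. It observes OGDA and NM diverging numerically with $p=0.1$, which is consistent with the last row. For OGDA in that game, Proposition 3.6 gives $37.4<c^*<38.5$.

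## 5 Discussion

For EG, periodic variation preserves convergence but slows it, by an amount we have determined up to constants. For OGDA and NM, a vanishing perturbation can inflate the iterates by the factor $e^{\kappa S_t}$. The error then tends to zero only if $b_t$ decays faster than this factor grows.

Three problems remain open. First, we have a variational formula for $\kappa$ but no closed form. Second, we do not know the true lower-order term in Theorem 3.5 when $E_t$ is unbounded, although it does not affect the criterion. Third, all our results concern unconstrained games.

## References

[1] I. Anagnostides, I. Panageas, G. Farina, T. Sandholm. On the convergence of no-regret learning dynamics in time-varying games. NeurIPS 2023.

[2] Y. Arjevani, S. Shalev-Shwartz, O. Shamir. On lower and upper bounds in smooth and strongly convex optimization. JMLR, 2016.

[3] Z. Benzaid, D. A. Lutz. Asymptotic representation of solutions of perturbed systems of linear difference equations. Stud. Appl. Math., 1987.

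[4] M. A. Berger, Y. Wang. Bounded semigroups of matrices. Linear Algebra Appl., 1992.

[5] Y. Chen, J. Yu. Classic but everlasting: traditional gradient-based algorithms converge fast even in time-varying multi-player games. ICLR 2025.

[6] C. Daskalakis, A. Ilyas, V. Syrgkanis, H. Zeng. Training GANs with optimism. ICLR 2018.

[7] É. de Montbrun, J. Renault. Optimistic gradient descent ascent in zero-sum and general-sum bilinear games. arXiv:2208.03085.

[8] B. Duvocelle, P. Mertikopoulos, M. Staudigl, D. Vermeulen. Multiagent online learning in time-varying games. Math. Oper. Res., 2023.

[9] I. Evron, E. Moroshko, R. Ward, N. Srebro, D. Soudry. How catastrophic can catastrophic forgetting be in linear regression? COLT 2022.

[10] Y. Feng, H. Fu, Q. Hu, P. Li, I. Panageas, B. Peng, X. Wang. On the last-iterate convergence in time-varying zero-sum games: extra gradient succeeds where optimism fails. NeurIPS 2023. arXiv:2310.02604.

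[11] Y. Feng, P. Li, I. Panageas, X. Wang. Last-iterate convergence separation between extra-gradient and optimism in constrained periodic games. UAI 2024.

[12] G. Gidel et al. Negative momentum for improved game dynamics. AISTATS 2019.

[13] N. Golowich, S. Pattathil, C. Daskalakis, A. Ozdaglar. Last iterate is slower than averaged iterate in smooth convex-concave saddle point problems. COLT 2020.

[14] H. Hadiji, S. Sachs, C. Guzmán. Tracking solutions of time-varying variational inequalities. arXiv:2406.14059.

[15] G. M. Korpelevich. The extragradient method for finding saddle points and other problems. Matecon, 1976.

[16] L. D. Popov. A modification of the Arrow–Hurwicz method for search of saddle points. Math. Notes, 1980.

[17] T. Kato. Wave operators and similarity for some non-selfadjoint operators. Math. Ann., 1966.

## Appendix A. Step sizes and eigenvalues of the iterative matrix

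Write $\mathcal A=\mathcal A(A)$. Let $F$ be the space of states whose first component lies in $\ker J$ and whose memory is zero. For EG, $F=\ker J$.

**Lemma A.1.** *For admissible parameters, $\mathcal A^j$ converges to a projection $\Pi$ onto $F$. There are a Euclidean norm $|\cdot|$ on $\ker\Pi$ and $\lambda\in(0,1)$ such that $|\mathcal AR|\le\lambda|R|$ for all $R\in\ker\Pi$.*

*Proof.* The singular value decomposition of $A$ splits $\mathcal A$ into blocks. Each kernel direction contributes a simple eigenvalue $1$, whose eigenvector lies in $F$. It also contributes the eigenvalue $0$ for OGDA, or $\beta_i$ for NM.

For a positive singular value $\sigma'$, put $h=\eta\sigma'$. The eigenvalues $\omega$ of its block are as follows.

- For EG, $|\omega|^2=1-h^2+h^4$.
- For OGDA, $\omega=\frac12(1\pm2ih\pm\sqrt{1-4h^2})$. Thus $|\omega|^2=\frac12(1\pm\sqrt{1-4h^2})$ if $h\le\frac12$, and $|\omega|^2=2h^2\pm h\sqrt{4h^2-1}$ otherwise.
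- For NM, they are the roots of $\chi_{\sigma'}$.

All of these have modulus below $1$ exactly when the parameters are admissible. For the norm, take $|R|^2=\sum_{j\ge0}\|\mathcal A^jR\|^2$. ∎

For $(\beta_1,\beta_2)=(-\frac12,0)$ we have $\chi_{\sigma'}(\omega)=\omega\big(\omega^3+(h^2-\frac32)\omega^2+\frac12\big)$. The Schur–Cohn test for the cubic gives $0<h^2<2$, as stated in Section 2.

Write $\xi_t=\Pi X_t$ and $R_t=X_t-\xi_t$. For bounded perturbations, $\|\mathcal A(A_t)-\mathcal A\|\le C\|B_t\|$. Hence

$$|R_{t+1}|\le\lambda|R_t|+C\|B_t\|\|X_t\|,\qquad\|\xi_{t+1}-\xi_t\|\le C\|B_t\|\|X_t\|.\tag{A.1}$$

The vectors $A^\top x_t$ and $Ay_t$ are linear functions of $X_t$ or $X_{t+1}$ that vanish on $F$. So $\Delta_t\le C(|R_t|+|R_{t+1}|)$, and unrolling (A.1) gives

$$\Delta_t\le C\Big(\lambda^t\|X_1\|+\sum_{\tau=1}^t\lambda^{t-\tau}\|B_\tau\|\|X_\tau\|\Big).\tag{A.2}$$

## Appendix B. Omitted proofs from Theorems 3.1 and 3.2

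### B.1 Proof of Theorem 3.1

Each EG step fixes $Z^*$ pointwise and preserves its orthogonal complement. So assume $z_0\perp Z^*$. Put $r_t=\eta\|J_tz_t\|$ and $G_t=\sum_{\tau=t}^{t+T-1}r_\tau^2$. Skew-symmetry gives

$$\|z_{t+1}\|^2=\|z_t\|^2-r_t^2+\|\eta^2J_t^2z_t\|^2\le\|z_t\|^2-(1-s^2)r_t^2,\qquad\|z_{t+1}-z_t\|^2\le2r_t^2 .$$

It follows that

$$(1-s^2)G_t\le\|z_t\|^2-\|z_{t+T}\|^2,\qquad\|z_\tau-z_t\|^2\le2TG_t\quad(t\le\tau\le t+T).\tag{B.1}$$

Given $i$, choose $\tau\in[t,t+T)$ with $J_\tau=J_i$. Then

$$\eta\|J_iz_t\|\le r_\tau+s\|z_\tau-z_t\|\le3\sqrt{TG_t}.\tag{B.2}$$

Thus $\eta^2\mu^2\|z_t\|^2\le9TG_t$. Together with (B.1), this proves (a).

By periodicity, $z_{t+T}-z_t$ is itself an EG trajectory, so its norm is nonincreasing. Also $\sum_\tau G_\tau\le T\|z_0\|^2/(1-s^2)$. Therefore

$$(t+1)\|z_{t+T}-z_t\|^2\le2T\sum_{\tau\le t}G_\tau\le\frac{2T^2\|z_0\|^2}{1-s^2}.$$

By (B.1),

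$$G_t\le\frac{2\|z_0\|\,\|z_{t+T}-z_t\|}{1-s^2}\le\frac{2\sqrt2\,T\|z_0\|^2}{(1-s^2)^{3/2}\sqrt t}.$$

Insert this into (B.2) and use $\Delta_{i,t}\le\sqrt2\|J_iz_t\|$. Combined with the trivial bound $\Delta_{i,t}\le\sqrt2\sigma\|z_0\|$, this proves (b). ∎

### B.2 Proof of Theorem 3.2(a)

Take the $1\times2$ matrices $A_t=\frac\sigma{\sqrt2}\big(1,\ \epsilon\cos(2\pi t/T)\big)$. Over one period the cosine has mean $0$ and mean square at least $\frac12$. So the mean of $\|J_iz\|^2$ is at least $\sigma^2\epsilon^2\|z\|^2/4$. Hence $Z^*=\{0\}$ and $\mu\ge\sigma\epsilon/2$. Testing $z=(0,0,1)$ gives $\mu\le\sigma\epsilon$.

Each $\ker J_t$ is a line, and consecutive lines make an angle of at most $\delta=2\pi\epsilon/T$. Step $t$ fixes $\ker J_t$. On the orthogonal plane it multiplies norms by $\sqrt{1-h^2+h^4}$, where $h=\eta\|A_t\|\in[s/\sqrt2,s]$. This factor lies in $[\sqrt3/2,\rho]$ for some $\rho=\rho(s)<1$.

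Start with $0\ne z_0\in\ker J_0$, and let $\psi_t$ be the angle between $z_t$ and $\ker J_t$. Put $\rho'=2\rho/(1+\rho^2)<1$. While $\psi_t\le\pi/4$,

$$\psi_{t+1}\le\arctan(\rho\tan\psi_t)+\delta\le\rho'\psi_t+\delta .$$

If $\delta\le(1-\rho')\pi/4$, then $\psi_t\le\delta/(1-\rho')$ for all $t$. The claim follows from $\|z_{t+1}\|\ge\cos\psi_t\,\|z_t\|\ge e^{-\psi_t^2}\|z_t\|$.

Otherwise $\epsilon/T$ is bounded below in terms of $s$, and the bound $\|z_{t+1}\|\ge\frac{\sqrt3}2\|z_t\|$ suffices. ∎

### B.3 Proof of Theorem 3.2(b)

We may assume $t\ge T^4$, by increasing $t$ if necessary. We use symmetric payoff matrices and write $\zeta=x+iy$. An EG step then reads $\zeta\mapsto p(\eta A_\tau)\zeta$, where $p(h)=1-h^2+ih$. Moreover $\Delta_{i,\tau}\ge\|A_i\zeta_\tau\|$.

The construction sends a packet along a slow trajectory. The packet reaches a weak absorber only near round $t$.

**Step 1: the game.** Let

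$$\nu=\lfloor(T+1)/3\rfloor,\qquad k=\lceil t/T\rceil,\qquad N=k\nu,\qquad L=\lceil s\sqrt N/2\rceil .$$

Then $T/4\le\nu\le T/2$, $t/4\le N\le t$ and $\nu^4\le N$.

On $[0,1)$ the function $\arg p(h)$ is increasing and at least $h$. So for $0\le j<L$ there is $h_j\in[0,j/N]$ with $\arg p(h_j)=j/N$. These numbers increase with $j$ and are at most $s/(2\sqrt N)$. Since $|p(h)|^2=1-h^2+h^4$, for $0\le l\le N$ the numbers $|p(h_j)|^{-l}$ are nondecreasing in $j$ and lie in $[1,2]$.

In $\mathbb R^{L+1}$, let $f$ be the last basis vector, and put

$$v=L^{-1/2}(1,\dots,1,0),\qquad\Sigma=\operatorname{diag}(h_0,\dots,h_{L-1},s),\qquad K=vf^\top+fv^\top .$$

Let $a=\delta N^{-1/4}$, where $\delta\le s/4$ will be chosen in terms of $s$. Note that $\nu a\le\delta$. One period of $\eta A_\tau$ consists of, in order:

- $\nu$ copies of $aK$;
- $\nu-1$ copies of $-aK$;
- $\nu$ copies of $\Sigma$;
- zero matrices in the remaining rounds.

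The period map is $UG$, where $U=p(\Sigma)^\nu$ and $G=p(aK)^\nu p(-aK)^{\nu-1}$. Both are contractions.

Let $\mathcal E=\operatorname{span}\{v,f\}$ and $r=1-a^2+a^4$. The map $G$ is the identity on $\mathcal E^\perp$. On $\mathcal E$ it equals $\gamma_1I+i\gamma_2K$, with $\gamma_1=r^{\nu-1}(1-a^2)$ and $\gamma_2=r^{\nu-1}a$. Its norm there is $g=r^{\nu-1/2}$. We have

$$0\le1-\gamma_1\le\nu a^2,\qquad0\le\gamma_2\le a,\qquad1-g^2\ge\nu a^2/4 .$$

Finally, put $\rho=|p(s)|<1$.

**Step 2: the free packet.** For $0\le l\le k$, let $u_l=U^{l-k}v$ and $c_l=v^\top u_l$. Then $\|u_l\|\le2$, $u_k=v$, and

$$c_{k-l}=\frac1L\sum_{j=0}^{L-1}|p(h_j)|^{-l\nu}e^{-ijl/k}.$$

For $1\le l\le k$, any sum of consecutive terms $e^{-ijl/k}$ has modulus at most $\pi k/l$. Summation by parts gives $|c_{k-l}|\le\min\{2,2\pi k/(Ll)\}$. Comparing with an integral,

$$\sum_{l<k}|c_l|^2\le8\pi k/L.\tag{B.3}$$

**Step 3: the true trajectory.** Start from $\zeta_0=u_0$. Define $\phi_0=0$ and $\phi_{l+1}=p(s)^\nu(\gamma_1\phi_l+i\gamma_2c_l)$. Let $w_l=\zeta_{lT}-u_l-\phi_lf$. Direct substitution gives $w_0=0$ and

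$$w_{l+1}=U(Gw_l+\varepsilon_lv),\qquad\varepsilon_l=(\gamma_1-1)c_l+i\gamma_2\phi_l .$$

Split $w_l$ along $\mathcal E\oplus\mathcal E^\perp$. The inequality $(g\alpha+\beta)^2\le\alpha^2+\beta^2/(1-g^2)$ then gives

$$\|w_{l+1}\|^2\le\|w_l\|^2+\frac{|\varepsilon_l|^2}{1-g^2}.$$

Since $|\phi_{l+1}|\le\rho|\phi_l|+a|c_l|$, Young's convolution inequality gives $\|\phi\|_{\ell^2}\le\frac a{1-\rho}\|c\|_{\ell^2}$, with norms taken over $0\le l<k$. Hence $\|\varepsilon\|_{\ell^2}\le\frac{2\nu a^2}{1-\rho}\|c\|_{\ell^2}$. By (B.3),

$$\|w_k\|^2\le\frac{16\nu a^2}{(1-\rho)^2}\cdot\frac{8\pi k}L\le\frac{256\pi\delta^2}{s(1-\rho)^2}.$$

Choose $\delta$ so that this is at most $\frac14$. Then $|v^\top\zeta_{kT}|\ge\frac12$.

We also have $|f^\top\zeta_{(l+1)T}|\le\rho|f^\top\zeta_{lT}|+2a$. Therefore $|f^\top\zeta_{kT}|\le2a/(1-\rho)$.

**Step 4: the error.** At round $kT$ we have $\|aK\zeta_{kT}\|\ge a/2$. After $\nu$ further rounds,

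$$f^\top\zeta_{kT+\nu}=\operatorname{Re}\big(p(a)^\nu\big)f^\top\zeta_{kT}+i\operatorname{Im}\big(p(a)^\nu\big)v^\top\zeta_{kT}.$$

Since $a\le\arg p(a)\le2a$ and $\nu a\le\frac14$, we have $\operatorname{Im}(p(a)^\nu)\ge\nu a/2$. Hence

$$\|\Sigma\zeta_{kT+\nu}\|\ge s\Big(\frac{\nu a}4-\frac{2a}{1-\rho}\Big).$$

Use round $kT+\nu$ if $\nu\ge16/(1-\rho)$, and round $kT$ otherwise. In both cases $\eta\max_i\Delta_{i,\tau}\ge c_s\nu a$ for a constant $c_s>0$. Finally, $\nu a\ge\delta T/(4t^{1/4})$, and normalizing $\zeta_0$ loses at most a factor $2$. ∎

## Appendix C. Omitted proofs from Theorem 3.3

By restricting to a pair of singular vectors, we may assume $n=m=1$ and $A=\sigma>0$.

First let the $A_t=\pm\sigma$ have independent uniform signs, and start from $x_t=0$, $y_t=1$ for $t<0$. Since $\sum\alpha_j'=1$,

$$y_t=1+\sum_{\tau=0}^tk_{t-\tau}A_\tau x_\tau,\qquad\text{where}\quad\sum_{j\ge0}k_j\omega^j=\frac{\sum_j\gamma_j'\omega^j}{1-\sum_j\alpha_j'\omega^j}.$$

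This function has a pole at $\omega=1$. Hence $\sum k_j^2=\infty$, since otherwise Cauchy–Schwarz would bound the series by $O((1-\omega)^{-1/2})$ as $\omega\uparrow1$.

Both $x_t$ and $\tilde y_t:=y_t-k_0A_tx_t$ depend only on the signs before round $t$. By orthogonality of martingale differences,

$$M_t:=\mathbb E\tilde y_t^2=1+\sigma^2\sum_{j=1}^tk_j^2\,\mathbb Ex_{t-j}^2\le\mathbb Ey_t^2 .$$

Let $r$ be the least index with $\gamma_r\ne0$. By induction, $x_\tau$ depends only on the signs up to round $\tau-r$. Since $A_t^2=\sigma^2$ is deterministic,

$$x_{t+r}=-\gamma_rA_t\tilde y_t+(\text{a function of the signs before round }t).$$

Thus $\mathbb Ex_{t+r}^2\ge\gamma_r^2\sigma^2M_t$.

Choose $L$ with $\gamma_r^2\sigma^4\sum_{j=1}^Lk_j^2\ge2$. For $t\ge L+r$ we obtain $M_t\ge2\min_{t-L-r\le\tau<t}M_\tau$. Since $M_t\ge1$, it follows that $M_t\ge2^{\lfloor t/(L+r)\rfloor}$.

Now take as state the last $p$ values of $(x_\tau,y_\tau,A_\tau x_\tau,A_\tau y_\tau)$. Each round applies one of two fixed matrices. We have just shown that the largest norm of a product of $t$ of them grows exponentially. By Proposition 2.1, some product $P$ has an eigenvalue of modulus $\rho>1$.

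Repeat the sign pattern of $P$ periodically. Start from a nonzero vector $X$ in the corresponding real invariant line or plane. This vector lies in the range of $P^p$, so it comes from an actual history of play. It satisfies $\|P^kX\|\ge c\rho^k$ for all $k$. The norm of the state is at most a constant times the largest of the last $p$ values of $\Delta_{1,\tau}$. This proves the theorem. ∎

## Appendix D. Omitted proofs from Theorem 3.4

In the lemmas of Appendices D and E, constants depend only on $A$ and the method. Let $P_1$ and $P_2$ be the orthogonal projections onto $\ker A^\top$ and $\ker A$.

### D.1 An energy for OGDA and NM

For OGDA, put $(u_t,v_t)=z_t+g_{t-1}$ and $\eta_1=\eta_2=\eta$. For NM, put

$$u_t=x_t+\tfrac{\beta_1}{1-\beta_1}d_{t-1},\qquad v_t=y_{t-1}+\tfrac{\beta_2}{1-\beta_2}e_{t-1},\qquad\eta_i=\tfrac\eta{1-\beta_i}.$$

In both cases $(u_t,v_t)$ is a linear function of $X_t$, and

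$$u_{t+1}=u_t-\eta_1A_ty_t,\qquad v_{t+1}=v_t+\eta_2A_t^\top x_t.\tag{D.1}$$

So $\mathcal A$ conserves $(P_1u,P_2v)$, and therefore $\xi_t=((P_1u_t,P_2v_t),0)$. Define the energy

$$V(X)=\tfrac\eta{\eta_1}\|u\|^2+\tfrac\eta{\eta_2}\|v\|^2 .$$

It is positive definite on $F$. By Pythagoras, $V(X_t)=V(\xi_t)+V(R_t)$.

**Lemma D.1.** *For arbitrary $A_t$, we have $V(X_{t+1})-V(X_t)=q(R_t,R_{t+1})$, where $q$ is the following quadratic form in the memories:*

$$q=\|g_t\|^2-2\langle g_t,g_{t-1}\rangle\qquad\text{for OGDA},$$

$$q=\frac{\|d_t\|^2-\beta_1^2\|d_{t-1}\|^2}{1-\beta_1}+\frac{(2\beta_2-1)\|e_t\|^2-\beta_2^2\|e_{t-1}\|^2}{1-\beta_2}+2\beta_2\langle e_t,e_{t-1}\rangle\qquad\text{for NM}.$$

*Proof.* By (D.1),

$$\tfrac\eta{\eta_1}\langle u_{t+1}-u_t,x_t\rangle+\tfrac\eta{\eta_2}\langle v_{t+1}-v_t,y_t\rangle=-\eta x_t^\top A_ty_t+\eta x_t^\top A_ty_t=0 .$$

So the increment of $V$ equals

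$$\tfrac\eta{\eta_1}\langle u_{t+1}-u_t,\ u_{t+1}+u_t-2x_t\rangle+\tfrac\eta{\eta_2}\langle v_{t+1}-v_t,\ v_{t+1}+v_t-2y_t\rangle .$$

For OGDA this is $\langle-g_t,\ 2g_{t-1}-g_t\rangle$. For NM it is

$$\frac{\langle d_t-\beta_1d_{t-1},\ d_t+\beta_1d_{t-1}\rangle}{1-\beta_1}+\frac{\langle e_t-\beta_2e_{t-1},\ (2\beta_2-1)e_t+\beta_2e_{t-1}\rangle}{1-\beta_2}.$$

Expanding gives the stated forms. Finally, $X_t$ and $R_t$ have the same memory. ∎

A *control* of length $N$ is a sequence $\mathbf H=(H_0,\dots,H_{N-1})$ of matrices with $\|H_j\|\le1$. Let $\mathcal A'[H]$ be the derivative of $\mathcal A(\cdot)$ at $A$ in direction $H$. For $\xi\in F$, define

$$r_0=0,\qquad r_{j+1}=\mathcal Ar_j+(I-\Pi)\mathcal A'[H_j]\xi,\qquad Q(\xi,\mathbf H)=\sum_{j<N}q(r_j,r_{j+1}).$$

By Lemma A.1, $|r_j|\le C\|\xi\|$ for all $j$.

**Lemma D.2.** *There is $K>0$ such that the forms $W^\pm(X_t)=V(X_t)\pm K|R_t|^2$ satisfy $W^-(X_t)\le V(\xi_t)\le W^+(X_t)$ and have the following properties. Suppose $B_{t+j}=bH_j$ for a control $\mathbf H$ of length $N$, where $N^2b\le1$. Then*

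$$\|X_{t+j}-\xi_t\|\le C\big(\lambda^j|R_t|+Nb\|X_t\|\big)\qquad(0\le j\le N),\tag{D.2}$$

$$W^+(X_{t+N})-W^+(X_t)\le b^2Q(\xi_t,\mathbf H)+Cb^2\|X_t\|^2,\tag{D.3}$$

$$W^-(X_{t+N})-W^-(X_t)\ge b^2Q(\xi_t,\mathbf H)-Cb^2\|X_t\|^2.\tag{D.4}$$

*Proof.* The powers of $\mathcal A$ are bounded and $Nb\le1$. So Gronwall's inequality gives $\|X_{t+j}\|\le C\|X_t\|$ for $j\le N$. Variation of constants then gives (D.2).

Let $\varepsilon_j=R_{t+j}-br_j$, where $r_j$ is computed with $\xi=\xi_t$. Then $\varepsilon_0=R_t$ and

$$\varepsilon_{j+1}=\mathcal A\varepsilon_j+(I-\Pi)\Big[\big(\mathcal A(A+bH_j)-\mathcal A\big)X_{t+j}-b\mathcal A'[H_j]\xi_t\Big].$$

The bracket has norm at most $Cb(\|X_{t+j}-\xi_t\|+b\|X_t\|)$. By (D.2) and $N^2b\le1$,

$$\sum_{j\le N}|\varepsilon_j|\le C\big(|R_t|+N^2b^2\|X_t\|\big)\le C\big(|R_t|+b\|X_t\|\big).$$

Substitute $R_{t+j}=br_j+\varepsilon_j$ into Lemma D.1 and sum over $j$. This gives

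$$\big|V(X_{t+N})-V(X_t)-b^2Q(\xi_t,\mathbf H)\big|\le C_1\big(|R_t|^2+b^2\|X_t\|^2\big).$$

By (A.1), $|R_{t+N}|\le\lambda|R_t|+Cb\|X_t\|$. Hence $|R_{t+N}|^2\le\lambda|R_t|^2+Cb^2\|X_t\|^2$.

Now choose $K\ge C_1/(1-\lambda)$, large enough that also $V(R)\le K|R|^2$ on $\ker\Pi$. All the claims follow. ∎

Note that $W^+$ is positive definite on the whole state space.

### D.2 Making the error visible

The next lemma holds for all three methods.

**Lemma D.3.** *There are $\epsilon_0,c>0$ with the following property. If $\xi_t\neq0$ and $|R_t|\le\epsilon_0\|\xi_t\|$, then for each $b>0$ there is $B_t$ with $\|B_t\|=b$ and $P_1B_tP_2=0$ such that*

$$\Delta_t+\Delta_{t+1}\ge cb\|X_t\|,$$

*whatever the later perturbations are.*

*Proof.* Let $(\bar x,\bar y)$ be the first component of $\xi_t$. Let $u^\circ,v^\circ$ be unit vectors with $Av^\circ=\sigma u^\circ$ and $A^\top u^\circ=\sigma v^\circ$.

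Suppose $\|\bar y\|\ge\|\bar x\|$. Put $\hat y=\bar y/\|\bar y\|$ and consider $B_t=\pm bu^\circ\hat y^\top$. Since $AB_t^\top=0$, the matrix $A_tA_t^\top$ does not depend on the sign. So the two resulting values of $x_{t+1}$ differ by $2\eta'b(\hat y^\top\tilde y)u^\circ$. Here $\eta'\in\{\eta,2\eta\}$, and $\tilde y$ is $y_t$ for EG and OGDA and $y_{t-1}+\beta_2e_{t-1}$ for NM.

In all cases $\tilde y=\bar y+O(|R_t|)$. For small $\epsilon_0$, one of the two signs therefore gives $\|A^\top x_{t+1}\|\ge\eta\sigma b\|\bar y\|/2$.

If $\|\bar x\|>\|\bar y\|$, use $B_t=\pm b\,\hat xv^{\circ\top}$ with $\hat x=\bar x/\|\bar x\|$. The same argument bounds $\|Ay_{t+1}\|$ from below for EG and OGDA, and $\|Ay_t\|$ for NM. ∎

### D.3 Proof of Theorem 3.4

For EG, eventually $\eta\|A_t\|<1$, and from then on $\|z_t\|$ is nonincreasing. For OGDA and NM, apply (D.3) with $N=1$ and $b=\|B_t\|$. For large $t$ it gives

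$$W^+(X_{t+1})\le(1+C\|B_t\|^2)W^+(X_t).$$

In all cases $\|X_t\|\le C\Gamma_t$, so the upper bound follows from (A.2).

For the lower bound, start at a unit vector $X_1\in F$. Set $B_t=0$ except at rounds $t_k$, which we choose so sparse that $\sum_kb_{t_k+1}$ is small. At round $t_k$, use Lemma D.3 with $b=b_{t_k+1}$. Since $\mathcal A$ has bounded powers and fixes $X_1$, we have $\|X_t-X_1\|\le C\sum_kb_{t_k+1}$ throughout. So the lemma applies at every $t_k$, and it gives $\Delta_{t_k}+\Delta_{t_k+1}\ge cb_{t_k+1}$. ∎

## Appendix E. Omitted proofs from Theorem 3.5 and its consequences

### E.1 The constant $\kappa$

Let $Q_N^*(\xi)$ be the maximum of $Q(\xi,\mathbf H)$ over controls of length $N$.

**Lemma E.1.** *The limit $\Lambda(\xi)=\lim_NQ_N^*(\xi)/N$ exists and satisfies $|Q_N^*(\xi)-N\Lambda(\xi)|\le C\|\xi\|^2$. The function $\Lambda$ is continuous and homogeneous of degree two. For $\xi=((x^*,y^*),0)$, it depends only on $\|x^*\|$ and $\|y^*\|$.*

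*Proof.* Concatenate two controls $\mathbf H$ and $\mathbf H'$. During $\mathbf H'$, the sequence $r_j$ differs from the one started at zero by $O(\lambda^j\|\xi\|)$. Hence

$$|Q(\xi,\mathbf H\mathbf H')-Q(\xi,\mathbf H)-Q(\xi,\mathbf H')|\le C\|\xi\|^2.\tag{E.1}$$

So $Q_N^*+C\|\xi\|^2$ is subadditive in $N$, and $Q_N^*-C\|\xi\|^2$ is superadditive. Fekete's lemma gives the limit and the error bound. Continuity and homogeneity pass from $Q_N^*$ to $\Lambda$.

Let $O_1$ and $O_2$ be orthogonal maps that fix the ranges of $A$ and $A^\top$ pointwise, respectively. The substitution $(x^*,y^*,H_j)\mapsto(O_1x^*,O_2y^*,O_1H_jO_2^\top)$ preserves $Q$. This proves the last claim. ∎

We define

$$\kappa=\tfrac12\max\{\Lambda(\xi):\ \xi\in F,\ V(\xi)=1\}.\tag{E.2}$$

To estimate $\kappa$, consider the recursion $Y_{j+1}=\mathcal AY_j+\mathcal A'[H_j]\xi$. This is the method run in the static game $A$, with the gradients replaced by $Ay_j+H_jy^*$ and $A^\top x_j+H_j^\top x^*$.

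The memory of any solution approaches that of $r_j$ geometrically. So $\Lambda(\xi)$ is at least the time average of $q$ along any solution. For $\theta\in(0,\pi]$, a control $H_j=\cos(\theta j)H$ admits a purely sinusoidal solution, because $e^{i\theta}$ is not an eigenvalue of $\mathcal A$.

**Proof of Proposition 3.6.** Let $V(\xi)=1$. For OGDA the recursion is

$$g_j=\eta Jz_j+f_j,\qquad z_{j+1}=z_j-2g_j+g_{j-1},\qquad f_j=\eta(H_jy^*,-H_j^\top x^*),$$

and $\|f_j\|\le\eta$.

*Lower bound.* Take $\xi$ with $x^*=0$ or $y^*=0$. Take a rank-one control such that $f_j=(-1)^jf$ with $\|f\|=\eta$. The alternating solution has $g_j=(-1)^jg$ and $z_j=\frac32g_j$. So $f=(I-\frac32\eta J)g$, and by skew-symmetry $\eta^2\le(1+\frac94s^2)\|g\|^2$. Along this solution $q=3\|g\|^2$, which gives the bound.

*Upper bound.* Take any control of length $N$. Start from $Y_0=0$, extend the solution by zero to negative times, and put $f_j=0$ outside $[0,N)$. Define

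$$G^2=\sum_{j\in\mathbb Z}\|g_j\|^2,\qquad D^2=\sum_{j\in\mathbb Z}\|g_j-g_{j-1}\|^2\le4G^2 .$$

Expanding the squares gives

$$Q=D^2-G^2+O(1),\qquad\sum_j\|z_{j+1}-z_j\|^2=G^2+2D^2 .$$

Since $g_j-g_{j-1}=\eta J(z_j-z_{j-1})+f_j-f_{j-1}$, we obtain

$$D\le s\sqrt{G^2+2D^2}+2\eta\sqrt N .$$

If $D\le G$, then $Q\le O(1)$. Otherwise $D\le2\eta\sqrt N/(1-\sqrt3s)$, and therefore

$$D^2-G^2\le\tfrac34D^2\le\frac{3\eta^2N}{(1-\sqrt3s)^2}.\qquad∎$$

**Lemma E.2.** *For NM, $\kappa>0$.*

*Proof.* Let $u^\circ,v^\circ$ be as in Lemma D.3, and let $s=\eta\sigma$. The controls below force only the coordinates along $u^\circ$ and $v^\circ$, so all quantities are scalars. Writing bars for time averages, Lemma D.1 gives, along a solution of frequency $\theta$,

$$\bar q=(1+\beta_1)\overline{d^2}-(1-\beta_2-2\beta_2\cos\theta)\overline{e^2}.$$

*Case $\ker A\ne\{0\}$.* Take $x^*=0$, a unit vector $y^*\in\ker A$, and $H_j=(-1)^ju^\circ y^{*\top}$. The equation for $e$ is unforced. So $(1+\beta_2)e_j=sx_j$ and $d_j=-2x_j$. Here $x_j\ne0$, since otherwise the whole solution would vanish. Therefore

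$$\bar q=\Big(4(1+\beta_1)-\frac{s^2}{1+\beta_2}\Big)x_0^2=\frac{\chi_\sigma(-1)}{1+\beta_2}\,x_0^2 .$$

This is positive, because $\chi_\sigma$ is a real monic quartic with all its roots in the open unit disc.

*Case $\ker A^\top\ne\{0\}$.* Take $y^*=0$, a unit vector $x^*\in\ker A^\top$, and $H_j=\cos(\theta j)x^*v^{\circ\top}$. Now the equation $d_j-\beta_1d_{j-1}=-sy_j$ is unforced. Hence $\overline{d^2}\ge s^2\overline{y^2}/4$, whereas $\overline{e^2}\le\theta^2\overline{y^2}$. Again $\overline{y^2}>0$. So $\bar q>0$ for small $\theta$. ∎

### E.2 Proof of Theorem 3.5(a)

Fix $\delta\in(0,\frac12]$ and a large round $t_0$. Divide time into blocks by setting

$$N_k=2\lfloor\delta b_{t_k}^{-1/2}\rfloor\ge4,\qquad t_{k+1}=t_k+N_k .$$

Then $N_k^2b_{t_k}\le4\delta^2\le1$. For $p\in\{2,\frac52\}$, we have

$$0\le N_k(b_{t_k}^p-b_{t_{k+1}}^p)\le C(b_{t_k}-b_{t_{k+1}}),$$

and the right side is summable in $k$. Also $b_{t_k}^2\le\delta^{-1}N_kb_{t_k}^{5/2}$. Consequently,

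$$\sum_{l<k}N_lb_{t_l}^2=S_{t_k}+O(1),\qquad\sum_{l<k}N_lb_{t_{l+1}}^2=S_{t_k}+O(1),\qquad\sum_{l<k}b_{t_l}^2=O(E_{t_k}).\tag{E.3}$$

Apply (D.3) to block $k$ with $b=b_{t_k}$. By Lemma E.1 and the inequality $V(\xi_t)\le W^+(X_t)$,

$$W^+(X_{t_{k+1}})\le\big(1+(2\kappa N_k+C)b_{t_k}^2\big)W^+(X_{t_k}).$$

By (E.3), $\|X_t\|\le\exp(\kappa S_t+CE_t)$ at the start of every block. By (D.2), the same holds at all rounds with a larger $C$. Now (A.2) gives (a). ∎

### E.3 Proof of Theorem 3.5(b)

Use the same blocks, with $\delta$ small and then $\bar b=b_{t_0}$ small. Let $\xi^*$ attain the maximum in (E.2). Start the players at rest at $\xi^*$, and put $B_t=0$ for $t<t_0$.

We first note that $R_t$ stays relatively small. While the ratio $\varrho_t=|R_t|/\|\xi_t\|$ is at most $1$, (A.1) gives $\varrho_{t+1}\le(\lambda\varrho_t+C\bar b)/(1-C\bar b)$. Hence, for every perturbation under the envelope,

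$$|R_t|\le C\bar b\,\|\xi_t\|\qquad\text{for all }t.\tag{E.4}$$

In particular, $\|X_t\|^2\le CW^-(X_t)$, and Lemma D.3 applies at every round.

For $\xi=((x,y),0)$, let $\vartheta(\xi)\in[0,\pi/2]$ be the polar angle of $(\|x\|,\|y\|)$. We will maintain the invariant

$$\vartheta(\xi_{t_k})=\vartheta(\xi^*).$$

By Lemma E.1, it implies $\Lambda(\xi_{t_k})=2\kappa V(\xi_{t_k})$.

**One block.** Write $N=N_k$, $\xi=\xi_{t_k}$, $\tau_k=t_{k+1}-1$ and $b=b_{\tau_k}$. Let $\mathbf H$ maximize $Q(\xi,\cdot)$ among controls of length $N/2-1$. The perturbations in the block are, in order:

1. $b\mathbf H$;
2. $-b\mathbf H$;
3. at round $\tau_k-1$, the matrix of norm $b$ from Lemma D.3;
4. at round $\tau_k$, a correction of norm at most $b$, defined below.

All of them respect the envelope.

**Restoring the invariant.** If only one of $\ker A$ and $\ker A^\top$ is nonzero, then $\vartheta$ is constant and we take the correction to be zero. So suppose both are nonzero.

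The first $N-1$ perturbations satisfy $\sum_\tau P_1B_\tau P_2=0$. Let $\bar y\in\ker A$ be the $y$-part of $\xi$. By (D.1), these rounds change $P_1u$ by

$$-\eta_1\sum_\tau P_1B_\tau(y_\tau-\bar y).$$

An analogous formula holds for $P_2v$. By (D.2) and (E.4),

$$\|\xi_{\tau_k}-\xi\|\le Cb\big(|R_{t_k}|+N^2b\|X_{t_k}\|\big)\le C(\bar b+\delta^2)\,b\,\|\xi\|,$$

where $C$ does not depend on $\delta$ or $\bar b$. So $\vartheta$ has moved by at most $C(\bar b+\delta^2)b$.

Write $\xi_{\tau_k}=((a\hat x,a'\hat y),0)$, with $a,a'\ge0$ and unit vectors $\hat x\in\ker A^\top$, $\hat y\in\ker A$. Take $B_{\tau_k}=\beta\hat x\hat y^\top$ with $|\beta|\le b$. By (D.1), $\xi_{\tau_k+1}$ has the same form, with $(a,a')$ replaced by

$$\big(a-\eta_1\beta\,\hat y^\top y_{\tau_k},\ \ a'+\eta_2\beta\,\hat x^\top x_{\tau_k}\big).$$

By (A.1) and (E.4), $\hat y^\top y_{\tau_k}=a'+O(\bar b\|\xi\|)$ and $\hat x^\top x_{\tau_k}=a+O(\bar b\|\xi\|)$. So the signed polar angle of this pair is continuous in $\beta$, and it differs from that of $(a,a')$ by

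$$\beta\Big(\frac{\eta_2a^2+\eta_1a'^2}{a^2+a'^2}+O(\bar b)\Big).$$

For small $\delta$ and $\bar b$, the intermediate value theorem gives $\beta\in[-b,b]$ for which the angle is exactly $\vartheta(\xi^*)$. This restores the invariant.

**Growth.** The function $Q$ is even in the control. By (E.1) and Lemma E.1, the control of the whole block therefore has $Q\ge2\kappa NV(\xi)-C\|\xi\|^2$. By (D.4) and the inequality $V(\xi)\ge W^-(X_{t_k})$,

$$W^-(X_{t_{k+1}})\ge\big(1+(2\kappa N_k-C)b_{\tau_k}^2\big)W^-(X_{t_k}).$$

Take logarithms, using $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$ and $N_k^2b_{\tau_k}\le1$. Then sum over blocks using (E.3). This gives $\|X_{t_k}\|\ge\exp(\kappa S_{t_k}-CE_{t_k})$.

Finally, $\|X_{\tau_k-1}\|\ge c\|X_{t_{k+1}}\|$. So Lemma D.3 at round $\tau_k-1$ gives the inequality in (b). The spacing condition holds because $S_{\tau_{k+1}}-S_{\tau_k}\le N_{k+1}b_{t_{k+1}}^2\le1$. ∎

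### E.4 The equivalence and Corollary 3.7

We first observe that if $b_te^{\gamma S_t}$ is bounded for some $\gamma>0$, then $E_t$ is bounded. Indeed,

$$\sum_tb_t^{5/2}\le C\sum_tb_t^2e^{-\gamma S_t/2}\le C\int_0^\infty e^{-\gamma x/2}\,dx<\infty .$$

*(2) implies (1).* By the observation, $E_t$ is bounded. Part (a) then gives $\Delta_t\le C\sum_{\tau\le t}\lambda^{t-\tau}b_\tau e^{\kappa S_\tau}$, which tends to zero.

*(1) implies (2).* Part (b) gives $b_{\tau_k}e^{\kappa S_{\tau_k}-CE_{\tau_k}}\to0$. Since $b_t\to0$, we have $CE_t\le\kappa S_t/2+O(1)$. So $b_te^{\kappa S_t/2}$ is bounded along the rounds $\tau_k$.

For $\tau_k\le t<\tau_{k+1}$, we have $b_t\le b_{\tau_k}$ and $S_t\le S_{\tau_k}+1$. Hence $b_te^{\kappa S_t/2}$ is bounded for all $t$, and the observation shows that $E_t$ is bounded. Therefore $b_{\tau_k}e^{\kappa S_{\tau_k}}\to0$. The same comparison extends this to all $t$, which completes the proof of Theorem 3.5. ∎

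**Proof of Corollary 3.7.** For $b_t=c/\sqrt t$, we have $b_te^{\kappa S_t}=\Theta(t^{\kappa c^2-1/2})$. This tends to zero exactly when $c<c^*$. For OGDA, Proposition 3.6 gives

$$\frac1{\sqrt3\,\eta}-\|A\|\ \le\ c^*\ \le\ \sqrt{\frac1{3\eta^2}+\frac34\|A\|^2}\ \le\ \frac1{\sqrt3\,\eta}+\|A\| .$$

The last condition in the corollary therefore implies $\limsup_t\sqrt t\|B_t\|<c^*$. Changing finitely many terms of an envelope does not affect condition (2), so $\Delta_t\to0$. ∎
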